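\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\newtheorem{observation}{Observation}
\newenvironment{proof}[1]{\medskip\noindent{\bf Proof of #1.}\par}{\hfill$\square$\par\medskip}
\newcommand{\E}{\mathrm{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\mathbf{e}}

\title{\textbf{The Robust Optimality of Tullock's Lottery}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that Tullock's lottery is an optimal mechanism. A designer must award a prize to one of $n$ players and values their total effort. She knows that expected marginal costs average at most $m$, and nothing else about costs or beliefs. The lottery yields expected effort of at least $(n-1)/(nm)$ under every cost distribution, information structure, and equilibrium. No mechanism with voluntary participation, static or dynamic, guarantees more. The lottery does not depend on $m$, and with two players it is the only contest with pure equilibria that is optimal for every $m$. We also find the exact guarantee of the Tullock contest for every exponent. It peaks at the lottery, and the all-pay auction secures exactly half as much. Finally, we find an optimal contest when the prize can be withheld. That power is worth exactly one additional player.

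\smallskip
\noindent\textbf{Keywords:} Contest success function, Tullock contest, robust mechanism design, information structures, all-pay auction
\end{abstract}

\section{Introduction}

Since Tullock \cite{Tullock1980}, the standard model of a contest has been a lottery: a player's chance of winning is his share of total effort. The rule can be derived from axioms \cite{Skaperdas1996} and from models of innovation races \cite{BayeHoppe2003}. It is harder to say why anyone who wants effort would choose it. With identical, commonly known costs, the all-pay auction extracts the whole prize and the lottery does not. With known but unequal costs, a suitably biased all-pay auction dominates every biased lottery \cite{FrankeEtAl2014}. With independent private types and a known prior, the optimal mechanism is Myerson's \cite{Myerson1981}.

Each of these comparisons assumes that the designer knows what the players know. Relaxing that assumption has been difficult, because contests with incomplete information can rarely be solved. Sorokin and Matros \cite{SorokinMatros2026} argue that contest theory lacks counterparts to two achievements of auction theory: optimal mechanisms and a general account of information. They approach the second by replacing the lottery with a cubic success function that can be solved for two players with IID costs. In their benchmark, information reduces effort when the leader's effort lowers the follower's marginal return (\emph{suppression}) and increases effort in the opposite case (\emph{empowerment}).

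This paper takes up both questions for the lottery itself, with any number of players and arbitrary information. The designer knows only that the players' expected marginal costs average at most $m$. Costs may be correlated, and players may know much or little about their own costs, their rivals' costs, and their rivals' beliefs. She ranks mechanisms by their \emph{guarantee}, the lowest expected total effort in any equilibrium of any such environment. She may use biases, caps, handicaps, messages, sequential moves, or elimination rounds. Our main theorem says that the highest attainable guarantee is
\[
V=\frac{n-1}{nm},
\]
and that the unbiased lottery attains it. Since the lottery has no parameters, the designer does not even need to know $m$.

Four further results complete the picture. First, we exhibit a prior with bounded private costs under which the lottery has an affine equilibrium and is exactly optimal among all contest success functions. Second, with two players, optimality for every $m$ characterizes the lottery among contests with pure equilibria. Continuity, symmetry, and homogeneity are conclusions of this characterization. Third, we compute the guarantee of every generalized Tullock contest, including those whose mixed equilibria have no known closed form. The all-pay auction guarantees $V/2$. Fourth, we solve the problem in which the prize may be withheld.

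The main theorem has two halves, and neither requires computing an equilibrium.

\paragraph{Why the lottery secures $V$.} In the lottery, the players' marginal winning probabilities add up to $(n-1)/S$, where $S$ is total effort. The sum does not depend on how $S$ is divided. Information can make the contest lopsided, but the marginal incentive that one player loses is gained by the others. If total effort were too low, somebody would profit from working a little harder after every signal.

\paragraph{Why nothing secures more.} We construct an environment in which the players' integer signals almost always add up to the same number. When one player behaves as if his signal were one unit lower, the mechanism can see that the sum is short, but cannot tell who is responsible. It must still give the prize to someone. Summing the resulting incentive constraints eliminates the mechanism from the calculation and leaves a bound arbitrarily close to $V$.

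\medskip
The closest earlier work is on informationally robust auctions \cite{BBM2016,Du2018,BrooksDu2021,BrooksDu2024}. Brooks and Du \cite{BrooksDu2021} show that a \emph{proportional auction} maximizes guaranteed revenue under common values, and \cite{BrooksDuMeans,BrooksDuFeffer2025} treat known expected values. We take our criterion and our general method from this literature. Local deviations in one direction bound the guarantee through the divergence of the allocation rule. Local deviations in the other direction bound all mechanisms, in an environment that depends on the sum of the signals. A proportional auction resembles a lottery, but a bidder's payment depends on all bids through a schedule tuned to the seller's knowledge. What is new here is that uncertainty about costs leads to Tullock's contest exactly, with sunk efforts and nothing to tune.

Within contest theory, Wasser \cite{Wasser2013} shows that, with equal mean costs, the lottery produces less effort when players are ignorant than under either private or complete information. Our lower bound extends his comparison to all information structures. Fang \cite{Fang2002} shows that the lottery can outperform the all-pay auction when players are unequal. Letina, Liu, and Netzer \cite{LetinaEtAl2023} show that a suitably tuned nested Tullock contest is optimal when preferences are known. Robust prize schedules for rank-order contests are studied in \cite{DrugovRyvkin2025,RyvkinWu2026}. In resource allocation, Johari and Tsitsiklis \cite{JohariTsitsiklis2009} show that the proportional rule has the best worst-case efficiency in a class of smooth market-clearing mechanisms. To our knowledge, the lottery has not previously been shown to maximize guaranteed effort among all mechanisms.

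The result has three limits. Costs are linear and there is a single prize. The criterion is a worst case over information structures, so a designer who knows the information structure can often do better. Finally, the designer's knowledge treats the players alike. If she knows who is stronger, she should use that knowledge (Remark~\ref{rem:unequal}).

Section~2 describes the model. Section~3.1 establishes the optimality of the lottery, Section~3.2 compares it with other contests, and Section~3.3 allows the prize to be withheld. Section~4 discusses the results. The Appendix contains the proofs.

\section{Model}

There are $n\geq2$ risk-neutral players and a prize worth $1$. If player $i$ wins with probability $p_i$ and exerts effort $x_i\geq0$, his payoff is $p_i-\theta_ix_i$. The designer values total effort $S=\sum_ix_i$. All maps below are measurable, and $\e_i$ denotes the $i$th unit vector.

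An \emph{environment} is a common prior over costs $\theta\in(0,\infty)^n$ and signals $s=(s_1,\dots,s_n)$, with finite means $m_i=\E[\theta_i]$. Player $i$ observes only $s_i$. This covers complete information, private costs, and every public or private disclosure policy. An environment is \emph{finite} if the prior has finite support. For $m>0$, let $\mathcal E(m)$ be the class of environments with $\sum_im_i\leq nm$, and write
\[
V=V(m):=\frac{n-1}{nm}.
\]

A \emph{mechanism} gives each player a set of actions. To each action profile it assigns winning probabilities $p_i\geq0$, with $\sum_ip_i=1$, and efforts $x_i\geq0$. Participation is voluntary: each player has an action, \emph{opting out}, that makes his effort zero whatever the others do. Dynamic and random mechanisms are included by reading actions as contingent plans and $x_i$ as expected effort.

A \emph{contest} is a mechanism in which each player's action is his effort, so it is described by a contest success function (CSF) $p(x)$. The Tullock contest with exponent $r>0$ has
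\[
p_i(x)=\frac{x_i^r}{\sum_jx_j^r},\qquad p_i(0)=\frac1n .
\]
The \emph{lottery} is the case $r=1$. We write $r=\infty$ for the all-pay auction with uniform tie-breaking.

Equilibrium means Bayesian Nash equilibrium, possibly in mixed strategies. The \emph{guarantee} of a mechanism at $m$ is the infimum of $\E[S]$ over all environments in $\mathcal E(m)$ and all their equilibria. A mechanism should not score well merely because equilibria fail to exist, so we call it \emph{admissible} if it has an equilibrium in every finite environment. Finite mechanisms are admissible by Nash's theorem. Contests with a continuous CSF are admissible by Glicksberg's theorem, since efforts above the reciprocal of the lowest cost are dominated.

Two deviations are always available. Opting out shows that every equilibrium of every mechanism satisfies
\begin{equation}\label{eq:IR}
\E[\theta_ix_i]\leq\E[p_i].
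\end{equation}
Adding $y>0$ to one's effort after every signal shows that every equilibrium of every contest satisfies
\begin{equation}\label{eq:up}
\E\bigl[p_i(x+y\e_i)-p_i(x)\bigr]\leq y\,m_i .
\end{equation}
Summing \eqref{eq:up} over players directs attention to the \emph{aggregate marginal return}
\[
D(x):=\sum_i\frac{\partial p_i}{\partial x_i}(x).
\]

\begin{observation}[Aggregate return in the lottery]\label{obs:lottery}
In the lottery, for all $x\in\R^n_+$ and $y>0$,
\[
p_i(x+y\e_i)-p_i(x)=\bigl(1-p_i(x)\bigr)\frac{y}{S+y}.
\]
In particular, $D(x)=(n-1)/S$ for $x\neq0$.
\end{observation}

For comparison, the two-player cubic CSF of \cite{SorokinMatros2026} is
\[
p_1=\tfrac12+(x_1-x_2)\bigl(c-bS+ax_1x_2\bigr),
\]
truncated to $[0,1]$. It is suppressive for $a>0$ and empowering for $a<0$.

\begin{observation}[Aggregate return in the cubic contest]\label{obs:cubic}
Where truncation is inactive, the cubic contest has
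\[
D(x)=2c-2bS+\frac a2S^2-\frac{3a}{2}(x_1-x_2)^2 .
\]
\end{observation}

In the cubic family, therefore, suppression means that a wider effort gap lowers the aggregate return at a given total. The lottery is suppressive in the sense of \cite{SorokinMatros2026}, yet its aggregate return ignores the gap. It is this second property that matters below.

\section{Results}

\subsection{Optimality of the Lottery}

\begin{theorem}[The lottery is an optimal mechanism]\label{thm:main}
Let $n\geq2$ and $m>0$.
\begin{enumerate}
\item The lottery is admissible. In every environment in $\mathcal E(m)$, each of its equilibria satisfies
\[
\E[1/S]\leq1/V,\qquad\text{and hence}\qquad\E[S]\geq V .
\]
\item For every $\varepsilon>0$ there is a finite environment, with IID costs of mean $m$, in which every equilibrium of every mechanism satisfies $\E[S]\leq V+\varepsilon$.
\end{enumerate}
Hence the highest guarantee of any admissible mechanism is $V(m)$, and the lottery attains it for all $m$ at once.
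\end{theorem}

The environment in part 2 does not depend on the mechanism. The designer could not exceed $V+\varepsilon$ there even if she were told the environment and could select the equilibrium. Nor would it help her to know that costs are IID. Devices that raise effort under complete information, such as letting players move in sequence \cite{Hinnosaar2024}, cannot raise the guarantee.

The proof of part 1 also identifies the worst information structure for each prior.

\begin{corollary}[Ignorance minimizes effort]\label{cor:info}
Fix any distribution of costs. Under every information structure, every equilibrium of the lottery satisfies
\[
\E[S]\geq\max_{\emptyset\neq J\subseteq\{1,\dots,n\}}\frac{|J|-1}{\sum_{i\in J}m_i}.
\]
The right side is total effort in pure equilibrium when players have no information. If $n=2$ and the pairs $(\theta_i,s_i)$ are independent, the inequality is strict unless both posterior means $\E[\theta_i\mid s_i]$ are constant.
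\end{corollary}

The last sentence covers the disclosure model of \cite{SorokinMatros2026}. No disclosure maximizes effort in their suppressive benchmark, but it minimizes effort in the lottery.

\begin{remark}[Risk aversion]\label{rem:risk}
Suppose the designer maximizes the worst case of $\E[u(S)]$, where $u$ is increasing and concave and $u(1/z)$ is convex in $z$. This includes constant relative risk aversion between $0$ and $2$. By Jensen's inequality, part 1 gives $\E[u(S)]\geq u(V)$ in the lottery, and part 2 gives $\E[u(S)]\leq u(V+\varepsilon)$ for every mechanism. The lottery is thus optimal for all these designers.
\end{remark}

To defeat arbitrary mechanisms, part 2 uses rare high costs that players do not observe. Against contests, neither feature is needed, and the bound is attained exactly. Let $\tau$ be uniformly distributed on $\{\tau\in\R^n_+:\sum_i\tau_i=nm\}$, and put
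\begin{equation}\label{eq:simplex}
\theta_i=\frac{nm-\tau_i}{n-1}.
\end{equation}
Each cost has mean $m$ and is at most $2m$.

\begin{theorem}[An exact saddle point]\label{thm:saddle}
Suppose costs are given by \eqref{eq:simplex} and each player observes only his own cost. The lottery has the equilibrium
\[
x_i=V-V^2\theta_i,
\]
in which $S=V$ with probability one. Every equilibrium of every contest has $\E[S]\leq V$.
\end{theorem}

The lottery and this environment are therefore best replies to each other in the zero-sum game where the designer chooses a CSF and Nature chooses an environment.

\subsection{Other Contests}

For a single value of $m$, other contests can match the lottery.

\begin{corollary}[The neutral cubic contest]\label{cor:cubic}
Let $n=2$. The truncated cubic contest with $a=0$, $b=2m^2$, and $c=2m$ has guarantee $V(m)$. No degree of suppression or empowerment gives a higher guarantee.
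\end{corollary}

This contest must be tuned to $m$: if costs turn out to be $2m$, it elicits nothing. We next ask which contests are optimal for every $m$. With two players, an admissible contest of this kind must have, for every pair of commonly known costs, an equilibrium with $\E[S]\geq1/(\theta_1+\theta_2)$. That requirement alone determines the outcome.

\begin{theorem}[Uniqueness with two players]\label{thm:unique}
Suppose a two-player contest has, for every commonly known $\theta\in(0,\infty)^2$, an equilibrium with $\E[S]\geq1/(\theta_1+\theta_2)$. Then every equilibrium at $\theta$ has the same expected efforts and winning probabilities as the lottery:
\[
\E[x_i]=\frac{\theta_j}{(\theta_1+\theta_2)^2},\qquad
\E[p_i]=\frac{\theta_j}{\theta_1+\theta_2},\qquad j\neq i.
\]
If the contest also has a pure equilibrium for every $\theta$, then $p_i(x)=x_i/(x_1+x_2)$ for all $x\neq0$.
\end{theorem}

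For more players we obtain a characterization under standard regularity. Call a contest \emph{regular} if $p$ is continuously differentiable on $\R^n_+\setminus\{0\}$, each $p_i$ is concave in $x_i$ whenever $x_{-i}\neq0$, and $\partial p_i/\partial x_i>0$ at strictly positive profiles.

\begin{proposition}[Characterization with $n$ players]\label{prop:regular}
A regular contest guarantees at least $V(m)$ for every $m$ if and only if $D(x)=(n-1)/S$ for all $x\neq0$. Among regular contests of the form $p_i=f_i(x_i)/\sum_jf_j(x_j)$, with each $f_i$ continuously differentiable on $[0,\infty)$, only the lottery has this property.
\end{proposition}

For $n\geq3$ some restriction on functional form is needed for uniqueness. One can add to the lottery a small, smooth, divergence-free vector field with compact support in the open orthant and components summing to zero.

The next result measures the loss from choosing another exponent.

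\begin{theorem}[Guarantees in the Tullock family]\label{thm:exponent}
For every $n\geq2$, the Tullock contest with exponent $r$ has guarantee $d_rV$, where
\[
d_r=\begin{cases}
r, & 0<r\leq1,\\[0.5ex]
(r-1)^{(r-1)/r}/r, & 1<r\leq2,\\[0.5ex]
1/2, & 2<r\leq\infty .
\end{cases}
\]
The guarantee is strictly increasing on $(0,1]$, strictly decreasing on $[1,2]$, and constant thereafter.
\end{theorem}

The worst case switches at the peak. For $r<1$ it has equal players, whose incentives are weakened by noise. For $r>1$ it has one very strong player, who keeps the others out with a modest effort. The lottery performs equally well in these two situations.

\subsection{Withholding the Prize}

Now allow $\sum_ip_i\leq1$, so that the designer can use reserves and minimum standards. The problem is then meaningful for $n=1$ as well. Define the \emph{reserve lottery} by
\begin{equation}\label{eq:reserve}
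p_i(x)=\begin{cases}
x_i\,(2m-m^2S), & S\leq1/m,\\
x_i/S, & S\geq1/m .
\end{cases}
\end{equation}
When total effort falls short of $1/m$, the prize is withheld with probability $(1-mS)^2$. Whenever it is awarded, it is awarded by lottery.

\begin{theorem}[Withholding is worth one player]\label{thm:reserve}
Let $n\geq1$. Among admissible mechanisms that may withhold the prize, the highest guarantee is
\[
\frac{n}{(n+1)m},
\]
and the reserve lottery attains it. This equals the guarantee of the ordinary lottery with $n+1$ players.
\end{theorem}

This is a contest counterpart of the theorem of Bulow and Klemperer \cite{BulowKlemperer1996}, and it holds with equality. It also shows that the ordinary lottery, which uses no knowledge of $m$, secures the fraction $1-1/n^2$ of the optimum with withholding.

\begin{remark}[Known asymmetry]\label{rem:unequal}
Suppose $n=2$ and the designer knows the two means $m_1<m_2$. She can offer player 1 the one-player reserve lottery with parameter $m_1$ and give player 2 the prize whenever player 1 does not win it. This guarantees $1/(2m_1)$, which exceeds the lottery's $1/(m_1+m_2)$.
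\end{remark}

\section{Discussion: Contests and Information}

The lottery is often treated as a noisy substitute for the all-pay auction, used when performance is hard to measure. In our model the designer observes effort perfectly and still chooses the lottery. A sharper contest extracts more from evenly matched players, but lets a strong player deter the rest cheaply. Proportional winning probabilities balance these effects exactly, and no other mechanism improves on the balance in the worst case.

The results also bear on the interpretation of suppression. The theorems of \cite{SorokinMatros2026} concern the cubic contest, where one parameter controls both the cross-derivative and the response of the aggregate return to an effort gap. Outside that family the two come apart. Corollary~\ref{cor:info} shows that the sign of the cross-derivative alone does not determine whether information about costs helps the designer.

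Several problems remain open. We have not solved the design problem for many players with known unequal means, for convex costs, or for a fixed list of several prizes. The last is of particular interest, because the lottery has several competing multi-prize extensions and the guarantee offers a way to choose among them.

\section*{Appendix}
\subsection*{Proofs}
\subsubsection*{Model observations}

\begin{proof}{Observation \ref{obs:lottery}}
For $S>0$,
\[
\frac{x_i+y}{S+y}-\frac{x_i}{S}=\frac{S-x_i}{S}\cdot\frac{y}{S+y}.
\]
For $S=0$ both sides of the claimed identity equal $1-1/n$. To obtain $D$, divide by $y$, let $y\downarrow0$, and use $\sum_i(1-p_i)=n-1$.
\end{proof}

\begin{proof}{Observation \ref{obs:cubic}}
For $j\neq i$ we have $\partial p_i/\partial x_i=c-2bx_i+a(2x_1x_2-x_j^2)$. Add the two expressions and use $4x_1x_2-x_1^2-x_2^2=\frac12S^2-\frac32(x_1-x_2)^2$.
\end{proof}

\subsubsection*{Optimality of the lottery}

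\begin{proof}{Theorem \ref{thm:main}}
\emph{Step 1: The lower bound.} By \eqref{eq:up} and Observation~\ref{obs:lottery}, every equilibrium satisfies $\E[(1-p_i)/(S+y)]\leq m_i$ for all $y>0$. Sum over a set $J$ of at least two players and use $\sum_{i\in J}(1-p_i)\geq|J|-1$. Monotone convergence as $y\downarrow0$ gives
\begin{equation}\label{eq:harmonic}
(|J|-1)\,\E[1/S]\leq\sum_{i\in J}m_i .
\end{equation}
In particular $S>0$ almost surely. Taking all players gives $\E[1/S]\leq1/V$, and Jensen's inequality gives $\E[S]\geq V$.

\smallskip
\emph{Step 2: Existence.} Existence of a pure equilibrium is known \cite{EinyEtAl2015}; we include a short argument. Fix a finite environment with lowest cost $\underline\theta$. For $\delta>0$, the CSF $(x_i+\delta)/(S+n\delta)$ is continuous and concave in own effort, and efforts above $1/\underline\theta$ are dominated. So this contest has a pure equilibrium $x^\delta$.

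The perturbed CSF is the lottery evaluated at efforts $x_i+\delta$. Step 1 therefore gives $(n-1)\E[1/(S^\delta+n\delta)]\leq\sum_im_i$. Take a convergent subsequence as $\delta\downarrow0$. Its limit has $S>0$ in every state of positive probability. Hence equilibrium payoffs converge to lottery payoffs, and so do the payoffs from deviating to any positive effort. No such deviation is profitable in the limit. Neither is a deviation to zero, since $p_i(0,x_{-i})\leq\lim_{y\downarrow0}p_i(y,x_{-i})$. This proves part 1.

\smallskip
\emph{Step 3: The environment.} Fix an integer $K\geq1$. Signals are nonnegative integers with $|s|:=\sum_is_i\leq K$. Let $N_k=\binom{k+n-1}{n-1}$ be the number of profiles with $|s|=k$, and let $L=\binom{K+n-1}{n}$ be the number with $|s|<K$. Then
\[
L=\frac Kn\,N_K,\qquad N_{K-1}=\frac{K}{K+n-1}\,N_K .
\]
Choose $\eta\in(0,1)$ small enough that $\rho:=(1-\eta)^n>n/(K+n)$. Costs are IID, equal to $\ell$ with probability $1-\eta$ and to $h$ with probability $\eta$, where
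\[
\ell=\frac{nm}{(K+n)\rho},\qquad h=\frac{m-(1-\eta)\ell}{\eta}.
\]
Thus $0<\ell<m<h$ and $\E[\theta_i]=m$. If all costs equal $\ell$, an event of probability $\rho$, draw $s$ uniformly from $\{|s|=K\}$. After any other cost profile, draw $s$ uniformly from $\{|s|<K\}$. A profile $s$ then has probability $w_{|s|}$, where
\[
w_k=\frac{1-\rho}{L}\quad(k<K),\qquad w_K=\frac{\rho}{N_K},\qquad w_{K+1}:=0 .
\]
The choice of $\ell$ ensures that, for every player $i$ and every profile $s'$ with $|s'|\leq K$,
\begin{equation}\label{eq:kappa}
\E\bigl[\theta_i\mathbf 1\{s=s'\}\bigr]=\kappa:=\frac{nm}{(K+n)N_K}.
\end{equation}
Indeed, for $|s'|=K$ the left side is $\rho\ell/N_K=\kappa$. For $|s'|<K$ it is $(m-\rho\ell)/L=mK/((K+n)L)=\kappa$.

\smallskip
\emph{Step 4: The upper bound.} Fix any mechanism and any equilibrium in this environment. Let $P_i(s)$ and $X_i(s)$ be player $i$'s expected winning probability and effort given the signal profile $s$, and let $X=\sum_iX_i$. Given $s$, actions are independent of costs. By \eqref{eq:kappa}, player $i$'s equilibrium payoff is therefore
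\[
\sum_{|s|\leq K}\bigl[w_{|s|}P_i(s)-\kappa X_i(s)\bigr].
\]
Summing \eqref{eq:IR} over players gives
\begin{equation}\label{eq:total}
\kappa\sum_{|s|\leq K}X(s)\leq1,
\end{equation}
so all terms are finite.

Let player $i$ deviate as follows. After signal $k\geq1$ he plays as he would after signal $k-1$, and after signal $0$ he opts out. The map $s\mapsto s-\e_i$ is a bijection from $\{|s|\leq K,\ s_i\geq1\}$ onto $\{|s|<K\}$, so this deviation earns at least
\[
\sum_{|s|<K}\bigl[w_{|s|+1}P_i(s)-\kappa X_i(s)\bigr].
\]
It is not profitable. Cancelling the common effort terms gives
\[
\kappa\sum_{|s|=K}X_i(s)\leq\sum_{|s|\leq K}\bigl(w_{|s|}-w_{|s|+1}\bigr)P_i(s).
\]
Now sum over $i$ and use $\sum_iP_i(s)=1$. Only the levels $K-1$ and $K$ contribute on the right, so
\begin{equation}\label{eq:top}
\kappa\sum_{|s|=K}X(s)\leq w_K(N_K-N_{K-1})+w_{K-1}N_{K-1}
\leq\frac{n-1}{K+n-1}+1-\rho .
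\end{equation}
Apply \eqref{eq:top} to the profiles with $|s|=K$ and \eqref{eq:total} to the others:
\begin{align*}
\E[S]&=\frac{\rho}{N_K}\sum_{|s|=K}X(s)+\frac{1-\rho}{L}\sum_{|s|<K}X(s)\\
&\leq\frac{1}{\kappa N_K}\left(\frac{n-1}{K+n-1}+1-\rho\right)+\frac{1-\rho}{\kappa L}\\
&=V\,\frac{K+n}{K+n-1}+(1-\rho)\frac{(K+n)^2}{nmK}.
\end{align*}
Choose $K$ so that the first term is at most $V+\varepsilon/2$. Then choose $\eta$ so that the second is at most $\varepsilon/2$. Neither choice depends on the mechanism or the equilibrium. This proves part 2.

An admissible mechanism has an equilibrium in each of these environments, so its guarantee is at most $V$.
\end{proof}

\begin{proof}{Corollary \ref{cor:info}}
The inequality follows from \eqref{eq:harmonic} and Jensen's inequality. Without information, the game is the lottery with known costs $m_i$, which has a pure equilibrium. Let $J$ be its set of active players. Summing the first-order conditions $(1-p_i)/S=m_i$ over $J$ gives $S=(|J|-1)/\sum_{i\in J}m_i$, so the bound is attained.

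Now let $n=2$ with independent pairs $(\theta_i,s_i)$, and suppose $\E[S]=1/(m_1+m_2)$. Jensen's inequality then holds with equality, so $S$ is constant. The efforts are independent, so each is constant. Both are positive, since a player facing zero effort has no best reply. The first-order conditions give $\E[\theta_i\mid s_i]=x_j/S^2$ almost surely.
\end{proof}

\begin{proof}{Theorem \ref{thm:saddle}}
Write $\sigma=nm$. The proposed strategy is $x_i=V\tau_i/\sigma$, so $S=V$. Player $i$ therefore knows that his rivals' total effort is $V-x_i=V^2\theta_i>0$. His payoff is concave in own effort, with derivative $(V-x_i)/V^2-\theta_i=0$ at $x_i$. Hence the profile is an equilibrium.

For the upper bound, index player $i$'s type by $u=\tau_i\in[0,\sigma]$ and write $\theta(u)$ for his cost. Let
\[
\Psi(u):=\Pr(\tau_i\geq u)=(1-u/\sigma)_+^{\,n-1},
\]
and let $f=-\Psi'$ be the density on $(0,\sigma)$. By \eqref{eq:simplex}, $\theta(u)f(u)=\Psi(u)$.

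Fix a contest and an equilibrium. Let $X_i(u)$ be the expected effort of type $u$. For any $t\in[0,\sigma]^n$, let $P_i(t)$ be player $i$'s winning probability when each player $j$ uses the strategy of type $t_j$. Player $i$'s equilibrium payoff is
\[
\E[P_i(\tau)]-\int_0^\sigma\Psi(u)X_i(u)\,du,
\]
and the integral is finite by \eqref{eq:IR}.

For $\delta\in(0,\sigma)$, let types $u\geq\delta$ imitate type $u-\delta$, and let lower types exert zero effort. Conditional on $\tau_i\geq\delta$, the vector $\tau-\delta\e_i$ is uniform on the simplex with coordinate sum $\sigma-\delta$. Let $\tau'$ have this distribution, which is the same for every $i$. The deviation earns at least
\[
\Psi(\delta)\,\E[P_i(\tau')]-\int_0^\sigma\Psi(u+\delta)X_i(u)\,du .
\]
Sum the incentive constraints over $i$ and use $\sum_iP_i=1$:
\[
\sum_i\int_0^\sigma\bigl[\Psi(u)-\Psi(u+\delta)\bigr]X_i(u)\,du\leq1-\Psi(\delta).
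\]
The integrands are nonnegative. Divide by $\delta$ and let $\delta\downarrow0$. By Fatou's lemma,
\[
\E[S]=\sum_i\int_0^\sigma f(u)X_i(u)\,du\leq\frac{n-1}{\sigma}=V .
\]
\end{proof}

\subsubsection*{Other contests}

\begin{proof}{Corollary \ref{cor:cubic}}
Every truncated cubic contest is continuous and hence admissible, so its guarantee is at most $V=1/(2m)$.

At the stated parameters, the untruncated probability is $\frac12+\Gamma(x_1)-\Gamma(x_2)$, where $\Gamma(x)=2mx-2m^2x^2$. The function $\Gamma$ is maximized at $1/(2m)$, so higher efforts are strictly dominated. On $[0,1/(2m)]$ we have $0\leq\Gamma\leq\frac12$, so truncation does not change payoffs. Each player therefore chooses
\[
x_i=\frac{\bigl(2m-\E[\theta_i\mid s_i]\bigr)_+}{4m^2},
\]
and $\E[S]\geq(4m-m_1-m_2)/(4m^2)\geq1/(2m)$.
\end{proof}

\begin{proof}{Theorem \ref{thm:unique}}
We use the familiar fact that a two-player contest is strategically zero-sum in the sense of \cite{MoulinVial1978}. Let $(\mu_1,\mu_2)$ be an equilibrium at $\theta$, with mean efforts $\bar x_1,\bar x_2$. By \eqref{eq:IR}, $\bar x_i\leq1/\theta_i$. Extend $p_1$ to mixed strategies by taking expectations, and set
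\[
W=p_1(\mu_1,\mu_2)-\theta_1\bar x_1+\theta_2\bar x_2 .
\]
Both equilibrium payoffs are nonnegative, so $0\leq W\leq1$.

Let primes denote an equilibrium at $\theta'$. Player 1 cannot gain at $\theta'$ by playing $\mu_1$, and player 2 cannot gain at $\theta$ by playing $\mu_2'$. Thus
\[
W'\geq p_1(\mu_1,\mu_2')-\theta_1'\bar x_1+\theta_2'\bar x_2',
\qquad
W\leq p_1(\mu_1,\mu_2')-\theta_1\bar x_1+\theta_2\bar x_2',
\]
and so
\begin{equation}\label{eq:W}
W'-W\geq-(\theta_1'-\theta_1)\bar x_1+(\theta_2'-\theta_2)\bar x_2' .
\end{equation}
Taking $\theta'=\theta$ and interchanging the equilibria shows that $W$ depends only on $\theta$. Varying one coordinate at a time in \eqref{eq:W} shows that, for every equilibrium, $-\bar x_1$ is a subgradient of $W$ in $\theta_1$ and $\bar x_2$ is a supergradient in $\theta_2$. These are locally bounded, so $W$ is locally Lipschitz and hence differentiable almost everywhere. At each point of differentiability, every equilibrium satisfies
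\begin{equation}\label{eq:envelope}
\bar x_1=-\frac{\partial W}{\partial\theta_1},\qquad
\bar x_2=\frac{\partial W}{\partial\theta_2}.
\end{equation}

By the hypothesis and Fubini's theorem, for almost every $T>0$ the locally Lipschitz function $\varphi(u)=W(u,T-u)$ has $\varphi'\leq-1/T$ almost everywhere on $(0,T)$. Integrating from the left endpoint and using $\varphi\leq1$ gives $\varphi(u)\leq1-u/T$. Integrating to the right endpoint and using $\varphi\geq0$ gives the reverse inequality. By continuity,
\[
W(\theta)=\frac{\theta_2}{\theta_1+\theta_2}\qquad\text{for all }\theta .
\]
Thus \eqref{eq:envelope} holds everywhere and yields the stated efforts. They satisfy $\theta_1\bar x_1=\theta_2\bar x_2$, so $\E[p_1]=W$.

Finally, suppose pure equilibria exist. Given $x_1,x_2>0$, take $\theta_1=x_2/S^2$ and $\theta_2=x_1/S^2$. By the formulas just proved, the pure equilibrium at $\theta$ is $(x_1,x_2)$, and $p_1(x_1,x_2)=x_1/S$. Player 1 earns $(x_1/S)^2$, which must be at least $p_1(0,x_2)$. Letting $x_1\downarrow0$ gives $p_1(0,x_2)=0$. In the same way $p_2(x_1,0)=0$.
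\end{proof}

\begin{proof}{Proposition \ref{prop:regular}}
For $0<\alpha<\beta$, let $B=\{x\in\R^n_+:\alpha\leq S\leq\beta\}$. Since $\sum_ip_i=1$, the flux of $p$ through the simplex $\{S=t\}$ is $t^{n-1}/(n-1)!$, whatever the CSF. Apply the divergence theorem on $B$ to $p$ and to the lottery, and subtract:
\begin{equation}\label{eq:div}
\int_B\left(D(x)-\frac{n-1}{S}\right)dx=-\sum_i\int_{B\cap\{x_i=0\}}p_i\,dx_{-i}\leq0 .
\end{equation}

Suppose the contest guarantees $V(m)$ for every $m$. By concavity, each strictly positive profile $x$ is an equilibrium at the commonly known costs $\theta_i=\partial p_i/\partial x_i(x)$. These costs sum to $D(x)$, so the guarantee requires $S\geq(n-1)/D(x)$. The integrand on the left of \eqref{eq:div} is therefore nonnegative. It is continuous, so it vanishes identically.

Conversely, suppose $D=(n-1)/S$. By \eqref{eq:div} and continuity, $p_i(x)=0$ whenever $x_i=0$ and $x\neq0$. Hence $p_i(y\e_i)=1$ for $y>0$. The sum
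\[
\frac1y\sum_i\bigl[p_i(x+y\e_i)-p_i(x)\bigr]
\]
is nonnegative, tends to $(n-1)/S$ as $y\downarrow0$ when $x\neq0$, and equals $(n-1)/y$ when $x=0$. By \eqref{eq:up} and Fatou's lemma, $\E[1/S]\leq1/V$, and so $\E[S]\geq V$.

Now suppose in addition that $p_i=f_i(x_i)/\sum_jf_j(x_j)$. Because $p_i$ vanishes at $x_i=0$, we have $f_i(0)=0$. Evaluating $D=(n-1)/S$ at $x=u\e_j$ gives
\[
f_j(u)=\frac{u}{n-1}\sum_{i\neq j}f_i'(0).
\]
Each $f_j$ is thus linear, with slope equal to the average of the other slopes. All slopes are therefore equal.
\end{proof}

\begin{proof}{Theorem \ref{thm:exponent}}
The case $r=1$ is Theorem~\ref{thm:main}.

\smallskip
\emph{Step 1: Exponents $r<1$.} The difference quotients in \eqref{eq:up} are nonnegative, and they tend to infinity as $y\downarrow0$ wherever $x_i=0$. By Fatou's lemma, all efforts are positive almost surely and
\[
r\,\E\left[\sum_i\frac{p_i(1-p_i)}{x_i}\right]\leq nm .
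\]
We claim that the sum is at least $(n-1)/S$. Since $n-1=\sum_{i,j}(1-p_i)p_j$,
\[
S\sum_i\frac{p_i(1-p_i)}{x_i}-(n-1)=\sum_{i\neq j}(1-p_i)\left(\frac{p_ix_j}{x_i}-p_j\right).
\]
Take a pair with $x_j\geq x_i$ and put $t=(x_j/x_i)^{1-r}\geq1$. Its two terms add up to
\[
p_j(1-p_i)(t-1)-p_i(1-p_j)(1-1/t).
\]
This is nonnegative because $p_j\geq p_i$ and $t-1\geq1-1/t\geq0$. The claim follows, and Jensen's inequality gives $\E[S]\geq rV$. Equality holds when all costs equal $m$, in the equilibrium $x_i=rV/n$.

\smallskip
\emph{Step 2: Two auxiliary strategies for $r>1$.} Let $q(y,x)$ be the probability that effort $y$ beats effort $x$ in the two-player contest with exponent $r$, and write $d=d_r$. We show that there are strictly positive random variables $X$ and $Y$, with $\E[X]=d$ and $\bar y:=\E[Y]<\infty$, such that
\begin{align}
\E[q(y,X)]&\leq y&&\text{for all }y\geq0,\label{eq:A}\\
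\E[q(Y,x)]&\geq\bar y\,(2-x/d)&&\text{for all }x\geq0,\label{eq:B}
\end{align}
with equality in \eqref{eq:A} at almost every realization of $Y$, and in \eqref{eq:B} at almost every realization of $X$.

For $1<r\leq2$, take the constants $X=d$ and $Y=\bar y=(r-1)/r$. For $y>0$, \eqref{eq:A} says $y^{r-1}(1-y)\leq d^r$. The left side is maximized at $\bar y$, where it equals $d^r$. Next put $u=x/d$. Since $\bar y^r=(r-1)d^r$, \eqref{eq:B} says
\[
(2-u)(r-1+u^r)\leq r .
\]
This is an equality at $u=1$ and is trivial for $u\geq2$. For $0\leq u\leq2$, the weighted arithmetic--geometric mean inequality gives $u^r\leq(2-r)u+(r-1)u^2$. The left side is then at most
\[
(r-1)\bigl[2-u(1-u)^2\bigr]+(2-r)\,u(2-u)\leq2(r-1)+(2-r)=r .
\]

For $2<r<\infty$ we use the following published result \cite{AlcaldeDahm2010,Ewerhart2015}, which builds on \cite{BKV1994}: the two-player Tullock contest with unit prize and unit costs has a symmetric mixed equilibrium in which both players earn zero. For $r=\infty$, the uniform distribution on $[0,1]$ is such an equilibrium. Let $X$ and $Y$ have the equilibrium distribution. Zero payoffs imply that it has no atom at zero and that its mean is $\frac12=d=\bar y$. Then \eqref{eq:A} is the equilibrium condition, and \eqref{eq:B} follows from $\E[q(Y,x)]=1-\E[q(x,Y)]\geq1-x$.

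\smallskip
\emph{Step 3: The lower bound for $r>1$.} For finite $r$ we have $(x_i+y)^r\geq x_i^r+y^r$ and $\sum_jx_j^r\leq S^r$. Applying Observation~\ref{obs:lottery} to the vector $(x_j^r)_j$ gives
\[
p_i(x+y\e_i)-p_i(x)\geq\bigl(1-p_i(x)\bigr)\,q(y,S).
\]
For $r=\infty$ the same inequality holds whenever $y\neq S$, because adding $y>S$ wins for sure. That suffices, since $Y$ is then atomless.

Use \eqref{eq:up} with $y=VY$, where $Y$ is drawn independently, and sum over players:
\[
(n-1)\,\E[q(Y,S/V)]\leq nmV\bar y=(n-1)\bar y .
\]
By \eqref{eq:B}, $2-\E[S]/(dV)\leq1$. Hence $\E[S]\geq dV$.

\smallskip
\emph{Step 4: Tightness for $r>1$.} We use equilibria of the kind found in \cite{Wang2010,AlcaldeDahm2010}. For $\delta\in(0,1)$, let costs be commonly known, with $\theta_1=\delta\bar y/d$ and $\theta_j=1$ for $j\geq2$. Player 1 plays $X$. Player 2 plays $Y$ with probability $\delta$ and zero otherwise. All other players choose zero.

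By \eqref{eq:A}, no player $j\geq2$ can earn more than zero, and each earns zero. Player 1's payoff from $x>0$ is
\[
1-\delta\,\E[q(Y,x)]-\delta\bar yx/d,
\]
and this expression is also an upper bound on his payoff at $x=0$. By \eqref{eq:B} it is at most $1-2\delta\bar y$, with equality at almost every realization of $X$. So the profile is an equilibrium, with expected total effort $d+\delta\bar y$.

Multiplying all costs by a constant and dividing all efforts by it preserves equilibrium. Rescale so that costs sum to $nm$. Expected total effort becomes
\[
\frac{(d+\delta\bar y)(n-1+\delta\bar y/d)}{nm},
\]
which tends to $dV$ as $\delta\downarrow0$.

Finally, $d_r$ is continuous in $r$, and on $(1,2)$ the derivative of $\log d_r$ is $r^{-2}\log(r-1)<0$.
\end{proof}

\subsubsection*{Withholding the prize}

\begin{proof}{Theorem \ref{thm:reserve}}
Write \eqref{eq:reserve} as $p_i=x_ig(S)$. The function $g$ is positive and continuously differentiable on $[0,\infty)$, and $Sg(S)=1-(1-mS)_+^2\leq1$. Moreover,
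\[
\frac{\partial p_i}{\partial x_i}=g+x_ig'\geq g+Sg'\geq0,
\]
and $2g'+x_ig''\leq0$ on both pieces. Thus $p_i$ is continuous, and it is nondecreasing and concave in own effort. In particular the contest is admissible.

The aggregate return is $D=ng+Sg'$. It equals $2nm-(n+1)m^2S$ for $S\leq1/m$ and $(n-1)/S$ for $S\geq1/m$. The two expressions agree at $S=1/m$, and beyond that point the second has slope at least $-(n-1)m^2$. Hence
\[
D\geq2nm-(n+1)m^2S\qquad\text{everywhere}.
\]
By \eqref{eq:up} and Fatou's lemma, $\E[D]\leq nm$ in every equilibrium. Therefore $\E[S]\geq n/((n+1)m)$.

For the upper bound, take the environment of Theorem~\ref{thm:main}, part 2, for $n+1$ players. Its marginal on the first $n$ players is a finite environment in $\mathcal E(m)$. Consider any mechanism that may withhold the prize, and any equilibrium of it in this marginal environment. Add player $n+1$, give him a single action with zero effort, and award him the prize whenever it would have been withheld. The result is an equilibrium of an $(n+1)$-player mechanism that always awards the prize, with the same total effort. By Theorem~\ref{thm:main}, $\E[S]\leq n/((n+1)m)+\varepsilon$.
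\end{proof}

\end{document}
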